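\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{definition}{Definition}

\title{Harmonic Manifolds and Helices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An isometric immersion into a Euclidean space is helical if it maps all geodesics to curves with the same constant Frenet curvatures. By results of Besse, Sakamoto and Szab\'o, the compact manifolds having a \emph{minimal} helical immersion into a sphere are the compact rank one symmetric spaces. We classify helical immersions without assuming minimality or completeness. In dimension at least two, each of them is a piece of an affine subspace or of a sum of standard immersions of a compact rank one symmetric space. This also classifies the submanifolds with geodesic normal sections. The proof applies in Hilbert space whenever the squared chord length is an even entire function of the geodesic distance. As a consequence, if the geodesic Gaussian kernel of a Riemannian manifold is positive definite for a single value of its parameter, then the manifold is flat.
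\end{abstract}

\section{Introduction}

Curves of a Hilbert space whose chord lengths depend only on the difference of the parameters were described in 1941 by J.~von Neumann and I.~J.~Schoenberg \cite{vNS}, under the name of screw lines. In a finite-dimensional space, they are the curves of constant Frenet curvatures, or helices. An isometric immersion is called helical if all geodesics are mapped to helices with the same curvatures. The case of plane curves was settled by S.~L.~Hong \cite{Hong}, J.~A.~Little \cite{Little}, and K.~Sakamoto \cite{Sakamoto_planar}. Helices of higher order appeared in the theory of harmonic manifolds, when A.~L.~Besse \cite[Chapter 6]{Besse} constructed minimal helical immersions of compact strongly harmonic manifolds into spheres. K.~Sakamoto \cite{Sakamoto_sphere,Sakamoto_Euclid} developed the general theory. He proved that compact helically embedded manifolds are Blaschke manifolds, and that a minimal helical immersion into a sphere has a harmonic domain. Compact simply connected harmonic manifolds are rank one symmetric spaces by a theorem of Z.~I.~Szab\'o \cite{Szabo}, and the helical immersions of these spaces into spheres were determined by K.~Tsukada \cite{Tsukada}. Thus, the compact minimal case is understood.

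The same submanifolds arise from an elementary question. A tangent vector and the normal space at a point of a submanifold of $\mathbb R^N$ span an affine subspace, which cuts the submanifold locally in a curve, called a normal section. B.-Y.~Chen and P.~Verheyen \cite{Chen_Verheyen} began the classification of the submanifolds all of whose normal sections are geodesics. They showed that helical submanifolds have this property, and P.~Verheyen \cite{Verheyen} proved the converse. Further results are surveyed in \cite{Chen_survey}. To our knowledge, the general classification problem has remained open. The difficulty is to decide whether a helical submanifold which is not minimal in a sphere must be locally symmetric.

An infinite-dimensional version of the problem occurs in statistics and machine learning, where one needs positive definite kernels depending only on the geodesic distance $d$. The most prominent candidate is the Gaussian kernel $e^{-\lambda d^2}$. S.~Jayasumana et al.\ \cite{Jayasumana} and A.~Feragen, F.~Lauze, and S.~Hauberg \cite{FLH} observed that it can be positive definite for \emph{all} $\lambda>0$ only on a flat manifold. This leaves open what happens for individual values of $\lambda$, see \cite{Feragen_Hauberg}. All values have been excluded for spaces containing an isometrically embedded circle \cite{DMO} and for closed manifolds which are not simply connected \cite{Li}. Symmetric spaces were studied by harmonic analysis in \cite{DMOS}.

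The aim of this paper is to solve both problems. We prove that if a Riemannian manifold can be mapped into a Hilbert space so that the squared chord length is a non-constant even entire function of the distance, then it is harmonic, and in fact locally isometric to a Euclidean space or to a compact rank one symmetric space (Theorem \ref{thm:main}).

Our proof has features in common with the method by which B.~Csik\'os and M.~Horv\'ath \cite{CH} characterized harmonic manifolds in terms of the volumes of tubes. They move a geodesic sphere by parallel transport of its radii. Whatever the curvature is, the normal velocity of the sphere is the cosine of an angle. This turns a hypothesis of the form ``depends only on the length'' into an equation for the volume density, which they combine with the symmetry of the density under the geodesic involution. They integrate the cosine over a hemisphere, whereas we differentiate it. In this way, the velocity field of the same motion gives a formula for the mean curvature of geodesic spheres that remains meaningful for complex radii. The mean curvature can then be recovered from its poles, up to one term, which is controlled by the geodesic involution.

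Two ideas are borrowed. The use of quotients of Jacobi tensors as holomorphic functions with definite imaginary part comes from the work of L.~Lempert and R.~Sz\H oke \cite{Lempert_Szoke} on adapted complex structures. (D.~Burns and K.~K.~Leung \cite{Burns_Leung} applied these structures to the rigidity of Zoll metrics.) The observation that the translates of a radial density span a finite-dimensional space is due to Y.~Nikolayevsky \cite{Nikolayevsky}.

Section 2 fixes the notation and states the main theorem together with the results we quote. The proof occupies Section 3. Helical immersions are classified in Section 4, and positive definite kernels are treated in Section 5. Throughout, manifolds are smooth, connected, and have dimension $n\geq 2$. They need not be complete.

\section{Preliminaries}

Let $M$ be a Riemannian manifold with distance function $d$ and unit tangent bundle $SM$. We write $\gamma_{\bv}$ for the geodesic with initial velocity $\bv$, and $\theta(\bv)$ for the volume density, that is, the absolute value of the Jacobian of $\exp_p$ at $\bv\in T_pM$. The manifold is \emph{harmonic} if $\theta(\bv)$ depends only on $\|\bv\|$ near the zero section. On every Riemannian manifold, $\theta$ is invariant under the geodesic involution \cite[Lemma 6.12]{Besse}:
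\begin{equation}\label{eq:involution}
\theta(\bv)=\theta(-\gamma_{\bv}'(1)).
\end{equation}

For $\bv\in SM$, identify the normal spaces of $\gamma_{\bv}$ with $\bv^\perp$ by parallel transport. Let $A_{\bv}$ and $B_{\bv}$ be the $\mathrm{End}(\bv^\perp)$-valued solutions of the Jacobi equation with
\[
A_{\bv}(0)=0,\quad A_{\bv}'(0)=I,\qquad B_{\bv}(0)=I,\quad B_{\bv}'(0)=0.
\]
Then $|\det A_{\bv}(t)|=|t|^{n-1}\theta(t\bv)$. The order of vanishing of $\det A_{\bv}$ at $r$ equals $\dim\ker A_{\bv}(r)$, which for $r\ne0$ is the multiplicity of $\gamma_{\bv}(r)$ as a conjugate point. Where $A_{\bv}$ is invertible, set
\[
W_{\bv}=A_{\bv}^{-1}B_{\bv},\qquad w_{\bv}=\tr W_{\bv}.
\]
For small $t>0$, the number $w_{\bv}(t)$ is the sum of the principal curvatures at $\gamma_{\bv}(0)$ of the geodesic sphere of radius $t$ about $\gamma_{\bv}(t)$. The Jacobi equation gives
\begin{equation}\label{eq:w_at_0}
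w_{\bv}(t)=\frac{n-1}{t}-\frac{\Ric(\bv,\bv)}{3}\,t+O(t^2).
\end{equation}

We recall the motion used in \cite[Section 3]{CH}. Given $\bu\in T_pM$, let $\Pi_\tau$ be the parallel transport along $\gamma_{\bu}$ from $p$ to $\gamma_{\bu}(\tau)$. The isotopy $\exp_{\gamma_{\bu}(\tau)}\circ\,\Pi_\tau\circ\exp_p^{-1}$ carries small spheres about $p$ to the spheres of the same radii about $\gamma_{\bu}(\tau)$. Along a unit speed geodesic $\gamma_{\bv}$ starting at $p$, its initial velocity field $X_{\bu}$ is the Jacobi field with initial value $\bu$ and initial derivative $\mathbf 0$. Therefore, for small $t>0$,
\begin{equation}\label{eq:cosine}
-\frac{\ud}{\ud\tau}\,d\big(\gamma_{\bu}(\tau),\gamma_{\bv}(t)\big)\Big|_{\tau=0}=\big\langle X_{\bu}(\gamma_{\bv}(t)),\gamma_{\bv}'(t)\big\rangle=\langle\bu,\bv\rangle .
\end{equation}
If $\bu\perp\bv$, then $X_{\bu}(\gamma_{\bv}(t))=B_{\bv}(t)\bu$.

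Let $H$ be a real Hilbert space of finite or infinite dimension. Inner products are extended to complexifications \emph{bilinearly}, and the transpose ${}^T$ refers to these bilinear forms. The symbol $\|\cdot\|$ denotes the Hermitian norm.

\begin{definition}
A map $\Phi\colon M\to H$ is a \emph{screw map} with \emph{screw function} $F$ if each point of $M$ has a neighborhood in which
\begin{equation}\label{eq:screw}
\|\Phi(x)-\Phi(y)\|^2=F(d(x,y))
\end{equation}
for all $x,y$. The screw map is \emph{entire} if $F$ is a non-constant even entire function.
\end{definition}

\begin{definition}
An isometric immersion $\Phi\colon M\to\mathbb R^N$ is \emph{helical} if, for every unit speed geodesic $\gamma$, the curve $\Phi\circ\gamma$ has constant Frenet curvatures, the number and the values of which do not depend on $\gamma$.
\end{definition}

The geodesics of a helical immersion are mapped to curves congruent to arcs of one fixed curve $t\mapsto(b_0t,b_1e^{i\nu_1t},\dots,b_ke^{i\nu_kt})$, with real $b_j$ and $\nu_j$. Hence a helical immersion is an entire screw map with
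\begin{equation}\label{eq:helix}
F(t)=b_0^2t^2+\sum_{j=1}^k2b_j^2(1-\cos\nu_jt).
\end{equation}
Helical immersions into a sphere are helical in the surrounding Euclidean space, so they need no separate treatment.

The compact rank one symmetric spaces are the round spheres, the real, complex and quaternionic projective spaces, and the Cayley plane. On such a space, let $\mathcal E_l$ be the eigenspace of the $l$th non-zero eigenvalue of the Laplacian. An $L^2$-orthonormal basis of $\mathcal E_l$ gives the components of the $l$th \emph{standard immersion} $\Phi_l\colon M\to\mathbb R^{\dim\mathcal E_l}$, which we rescale to be isometric. These maps are equivariant. The isometry group is transitive on $SM$, and the geodesics are orbits of its one-parameter subgroups. Consequently, the maps
\begin{equation}\label{eq:standard}
(a_1\Phi_1,\dots,a_k\Phi_k),\qquad a_1^2+\dots+a_k^2=1,
\end{equation}
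are helical immersions.

We shall rely on the following result.

\begin{theorem}[Szab\'o \cite{Szabo}]\label{thm:Szabo}
A compact simply connected harmonic manifold is a rank one symmetric space.
\end{theorem}

Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
For a complete Riemannian manifold $M$, the conditions below are equivalent:
\begin{itemize}
\item[\emph{(i)}] $M$ has an entire screw map into a Hilbert space;
\item[\emph{(ii)}] $M$ has a helical immersion into a Euclidean space;
\item[\emph{(iii)}] $M$ is a Euclidean space or a compact rank one symmetric space.
\end{itemize}
If $M$ is not assumed to be complete, then every entire screw map of $M$ has the form $\widehat\Phi\circ j$, where $j$ is a local isometry of $M$ into a space $\widehat M$ listed in \emph{(iii)}, and $\widehat\Phi$ is a screw map of $\widehat M$ with the same screw function.
\end{theorem}

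We have already seen that (iii)$\Rightarrow$(ii)$\Rightarrow$(i). The remaining assertions are proved in the next section. We shall also need a classical theorem of N.~G.~Chebotarev, the meromorphic case of the Nevanlinna representation.

\begin{theorem}[{\cite[Chapter VII, \S1]{Levin}}]\label{thm:Chebotarev}
Let $w$ be a meromorphic function on $\mathbb C$, real on the real axis, which is holomorphic and has negative imaginary part in the upper half-plane. Then its poles $r$ are real and simple, their residues $\mu(r)$ are positive, $\sum_{r\neq0}\mu(r)/r^2<\infty$, and
\[
w(t)=\alpha-\beta t+\frac{\mu(0)}{t}+\sum_{r\neq0}\mu(r)\left(\frac1{t-r}+\frac1r\right)
\]
with some $\alpha\in\mathbb R$ and $\beta\geq0$. Here $\mu(0)=0$ if $0$ is not a pole.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

Let $\Phi\colon M\to H$ be an entire screw map. As $F$ is even, $F(d(x,y))$ is smooth near the diagonal. By polarization, the kernel $\langle\Phi(x)-\Phi(p),\Phi(y)-\Phi(p)\rangle$ is smooth near $(p,p)$ for every $p$. A map into a Hilbert space whose kernel of inner products is smooth is itself smooth (see \cite[Section 4.3]{SC}), so $\Phi$ is smooth.

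Put $f=F'/2$. This is an odd entire function. If $\gamma$ is a unit speed geodesic and $c=\Phi\circ\gamma$, then differentiation of \eqref{eq:screw} gives
\begin{equation}\label{eq:velocity}
\langle c'(s),c'(t)\rangle=f'(t-s)
\end{equation}
for $s$ close to $t$. If $f'(0)$ were $0$, then $\Phi$, and hence $F$, would be constant. Multiplying $\Phi$ by a constant, we may therefore assume that $f'(0)=1$. Then $\Phi$ is an isometric immersion.

\begin{lemma}\label{le:entire}
For every $p\in M$, the map $\Phi\circ\exp_p$ is the restriction of an entire map $E_p\colon T_pM\otimes\mathbb C\to H\otimes\mathbb C$. In particular, the metric is real analytic in normal coordinates. For every unit speed geodesic $\gamma$, the curve $c=\Phi\circ\gamma$ extends to an entire curve, equation \eqref{eq:velocity} holds for all complex $s,t$, and $\|c(s)-c(t)\|^2=F(t-s)$ for all real $s,t$.
\end{lemma}

\begin{proof}
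By \eqref{eq:velocity}, for each $j\geq1$ the norm $\|c^{(j)}(s)\|$ equals $m_j=|F^{(2j)}(0)/2|^{1/2}$, independently of $\gamma$ and $s$. Since $(2j)!\leq4^j(j!)^2$ and $F$ is entire,
\[
\left(\frac{m_j}{j!}\right)^{1/j}\leq2\left|\frac{F^{(2j)}(0)}{(2j)!}\right|^{1/(2j)}\longrightarrow0 .
\]
Thus the Taylor series of $c$ at any point converges on $\mathbb C$. By the estimate for the Taylor remainder, it represents $c$ on the whole domain of $\gamma$.

The $j$th term of the Taylor series of $\Phi\circ\exp_p$ at the origin is a homogeneous polynomial bounded by $m_j/j!$ on the real unit ball. By the polarization formula, it is bounded by $(2e)^jm_j/j!$ on the complex unit ball. Hence the series defines an entire map $E_p$, which agrees with $\Phi\circ\exp_p$ along every ray. In normal coordinates, the metric is the one induced by $E_p$. The last assertions follow from the identity theorem.
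\end{proof}

The next lemma is the extrinsic form of \eqref{eq:cosine}. For helical immersions, its first formula contains the known fact that geodesics are normal sections \cite{Chen_Verheyen}.

\begin{lemma}\label{le:cosine}
If $\bu,\bv\in T_pM$, $\|\bv\|=1$, and $t\in\mathbb R$, then
\begin{equation}\label{eq:projection}
\langle\ud\Phi(\bu),E_p(t\bv)-\Phi(p)\rangle=f(t)\langle\bu,\bv\rangle .
\end{equation}
If $J$ is a normal Jacobi field along a unit speed geodesic $\gamma$ with $J(s)=0$, then
\begin{equation}\label{eq:Jacobi}
\langle\ud\Phi(\bu),\ud\Phi(J(t))\rangle=f(t-s)\langle\bu,J'(s)\rangle
\end{equation}
for all $\bu\in T_{\gamma(s)}M$ and all $t$ in the domain of $\gamma$.
\end{lemma}

\begin{proof}
Substitute $x=\gamma_{\bu}(\tau)$ and $y=\gamma_{\bv}(t)$ into \eqref{eq:screw}, and differentiate at $\tau=0$. By \eqref{eq:cosine}, we obtain \eqref{eq:projection} for small $t>0$, and then for all $t$ by analyticity. Now apply \eqref{eq:projection} at $p=\gamma(s)$ with $t-s$ in place of $t$. Differentiating it along the unit sphere at $\bv=\gamma'(s)$ in the direction $J'(s)$ gives \eqref{eq:Jacobi}.
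\end{proof}

We can now reduce the theorem to the complete case.

\begin{lemma}\label{le:completion}
There are a complete Riemannian manifold $\widehat M$, a local isometry $j\colon M\to\widehat M$, and a screw map $\widehat\Phi\colon\widehat M\to H$ with screw function $F$ such that $\Phi=\widehat\Phi\circ j$.
\end{lemma}

\begin{proof}
Call an $n$-dimensional real analytic submanifold of $H$ \emph{admissible} if, for the induced metric, its inclusion is a screw map with screw function $F$. Let $\mathcal G$ be the set of all germs of admissible submanifolds. The germs of a given admissible submanifold form a copy of it in $\mathcal G$. We use these copies as charts to define a topology and a Riemannian metric on $\mathcal G$.

The space $\mathcal G$ is Hausdorff. Indeed, two germs that cannot be separated have the same base point and the same tangent space. They are represented by graphs of analytic maps over a ball of this tangent space. These maps agree on a non-empty open set, so they coincide.

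By Lemma \ref{le:entire}, $\Phi$ maps a small neighborhood of any $p\in M$ onto an admissible submanifold. Let $j(p)$ be its germ at $\Phi(p)$. Let $\widehat M$ be the component of $\mathcal G$ containing $j(M)$, and let $\widehat\Phi$ assign to a germ its base point. It remains to check completeness.

Choose $\rho>0$ such that $f'>0$ on $[0,\rho)$. Apply Lemmas \ref{le:entire} and \ref{le:cosine} to $\widehat\Phi$ at a point $p\in\widehat M$, and let $D\subset T_p\widehat M$ be the open ball of radius $\rho$. By \eqref{eq:projection}, the composition of $E_p-\widehat\Phi(p)$ with the orthogonal projection onto the tangent space is the map $t\bv\mapsto f(t)\bv$. This maps $D$ diffeomorphically onto a ball, so $E_p|_D$ is an analytic embedding.

Equip $D$ with the induced analytic metric. Near the origin, it is the metric of $\widehat M$ in normal coordinates. By the identity theorem, the radii of $D$ are unit speed geodesics along their full length. The function
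\[
\|E_p(x)-E_p(y)\|^2-F(d_D(x,y))
\]
is analytic in a connected neighborhood of the diagonal of $D\times D$ and vanishes near $(\mathbf0,\mathbf0)$, so it vanishes in that neighborhood. Thus $E_p(D)$ is admissible, and every unit speed geodesic of $\widehat M$ starting at $p$ is defined on $[0,\rho)$. Since $\rho$ does not depend on $p$, the manifold $\widehat M$ is complete.
\end{proof}

From now on, we assume that $M$ is complete, and prove (i)$\Rightarrow$(iii). Let $Z\subset\mathbb C$ be the zero set of $f$. It is discrete and invariant under complex conjugation.

\begin{lemma}\label{le:conjugate}
For each $r\in\mathbb R$, the number $\mu(r)=\dim\ker A_{\bv}(r)$ is independent of $\bv\in SM$. It vanishes unless $r\in Z$, and $\mu(-r)=\mu(r)$.
\end{lemma}

\begin{proof}
If $A_{\bv}(r)\bu=\mathbf0$, then \eqref{eq:Jacobi} with $s=0$ and $J=A_{\bv}\bu$ gives $f(r)\|\bu\|^2=0$. Hence, if $T>0$ is not in $Z$, then no geodesic segment of length $T$ has conjugate endpoints. The Morse index of $\gamma_{\bv}|_{[0,T]}$ is therefore locally constant in $\bv$, and so it is constant on the connected manifold $SM$. By the Morse index theorem, $\dim\ker A_{\bv}(r)$ is the jump of this index as $T$ passes $r>0$. For negative $r$, replace $\bv$ by $-\bv$.
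\end{proof}

The following lemma is the main step of the proof.

\begin{lemma}\label{le:Herglotz}
For every $\bv\in SM$, the function $w_{\bv}$ extends to a meromorphic function on $\mathbb C$. In the upper half-plane, this extension is holomorphic and has negative imaginary part.
\end{lemma}

\begin{proof}
We omit the subscript $\bv$. If a normal Jacobi field $J$ along $\gamma$ vanishes at $s$, then $\ud\Phi(J(t))$ is the derivative of $E_{\gamma(s)}$ at $(t-s)\gamma'(s)$ in the direction $(t-s)J'(s)$, so it is an entire function of $t$. For small $\varepsilon>0$, every normal Jacobi field is the sum of one vanishing at $0$ and one vanishing at $\varepsilon$. Consequently, the operators
\[
\cA(t)=\ud\Phi_{\gamma(t)}\circ A(t),\qquad\cB(t)=\ud\Phi_{\gamma(t)}\circ B(t)
\]
extend to entire functions of $t$, with values in the linear maps $\bv^\perp\otimes\mathbb C\to H\otimes\mathbb C$. For small real $t$, the vector $\cB(t)\bu$ is the image in $H$ of the velocity $X_{\bu}(\gamma(t))$ of the moving sphere.

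Equation \eqref{eq:Jacobi} with $s=0$ says that $\cB(0)^T\cA(t)=f(t)I$. For real $t\notin Z$, we have $\cB(t)=\cA(t)W(t)$, and therefore
\begin{equation}\label{eq:W}
W(t)=\frac{\cB(0)^T\cB(t)}{f(t)} .
\end{equation}
This formula extends $W$ meromorphically to $\mathbb C$, with poles in $Z$ only.

Fix a real $s\notin Z$, and consider the Jacobi tensor $Y(t)=A(t)W(s)-B(t)$, which vanishes at $s$. The Wronskian $A^TY'-(A')^TY$ is constant and equals $I$ at $0$, so $A(s)^TY'(s)=I$. For $\bu_1,\bu_2\in\bv^\perp$, equation \eqref{eq:Jacobi} gives
\[
\big\langle\ud\Phi(A(s)\bu_1),\ud\Phi(Y(t)\bu_2)\big\rangle=f(t-s)\langle A(s)\bu_1,Y'(s)\bu_2\rangle=f(t-s)\langle\bu_1,\bu_2\rangle .
\]
Since $Y(t)=A(t)(W(s)-W(t))$ for real $t\notin Z$, this means that
\begin{equation}\label{eq:two_point}
\cA(s)^T\cA(t)\,\big(W(s)-W(t)\big)=f(t-s)I .
\end{equation}
By analytic continuation, \eqref{eq:two_point} holds for all $s,t\in\mathbb C\setminus Z$.

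Take $t\notin Z$ with $\tau=\im t>0$, and put $s=\bar t$. The functions $\cA$, $W$, and $c=\Phi\circ\gamma$ are real on the real axis. Thus $G=\cA(\bar t)^T\cA(t)$ is a positive semidefinite Hermitian matrix, and by \eqref{eq:velocity},
\[
f(2i\tau)=i\int_0^{2\tau}f'(iy)\,\ud y=i\kappa,\qquad\text{where}\quad\kappa=\int_0^{2\tau}\|c'(iy/2)\|^2\,\ud y>0 .
\]
Equation \eqref{eq:two_point} becomes $G\,(\overline{W(t)}-W(t))=i\kappa I$. Hence $G$ is invertible, so it is positive definite, and
\[
\im w(t)=-\frac\kappa2\tr G^{-1}<0 .
\]
The imaginary part of a meromorphic function takes both signs near a pole. Therefore $w$ has no poles in the upper half-plane, and the inequality extends to the points of $Z$ in this half-plane by the maximum principle.
\end{proof}

\begin{lemma}\label{le:harmonic}
The sum $\sigma=\sum_{r>0}\mu(r)/r^2$ is finite, and for every $\bv\in SM$,
\begin{equation}\label{eq:product}
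\det A_{\bv}(t)=t^{n-1}\prod_{r>0}\left(1-\frac{t^2}{r^2}\right)^{\mu(r)},\qquad\Ric(\bv,\bv)=6\sigma .
\end{equation}
In particular, $M$ is harmonic.
\end{lemma}

\begin{proof}
Fix a unit speed geodesic $\gamma$, use one parallel frame along it, and set
\[
Q(s,t)=\det A_{\gamma'(s)}(t-s).
\]
This function is real analytic on $\mathbb R^2$. Comparing initial values at $t=s$ shows that
\[
\frac{\partial}{\partial s}\big(A_{\gamma'(s)}(t-s)\big)=-B_{\gamma'(s)}(t-s),
\]
so we have
\begin{equation}\label{eq:log_derivative}
w_{\gamma'(s)}(t-s)=-\frac{\partial}{\partial s}\ln|Q(s,t)|
\end{equation}
wherever $Q\neq0$.

Let $r\in\mathbb R$. By Lemma \ref{le:conjugate}, the function $Q(s,\cdot)$ vanishes at $s+r$ to the same order $\mu(r)$ for every $s$. Thus $Q(s,t)=(t-s-r)^{\mu(r)}Q_r(s,t)$, where $Q_r$ is analytic and has no zeros on the line $t=s+r$. By \eqref{eq:log_derivative}, the real poles of each $w_{\bv}$ are the numbers $r$ with $\mu(r)>0$, and the residue at $r$ is $\mu(r)$.

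By Lemma \ref{le:Herglotz}, Theorem \ref{thm:Chebotarev} applies to $w_{\bv}$. It shows that $\sigma<\infty$, so the right-hand side of the first equation in \eqref{eq:product} is an entire function $q(t)$. Pairing the poles $r$ and $-r$, we obtain
\begin{equation}\label{eq:beta}
w_{\bv}(t)=\frac{q'(t)}{q(t)}-\beta(\bv)t,\qquad\beta(\bv)\geq0,
\end{equation}
where the constant term vanishes by \eqref{eq:w_at_0}.

We show that $\beta=0$. For small $t-s\neq0$, equations \eqref{eq:log_derivative} and \eqref{eq:beta} give
\[
-\frac{\partial^2}{\partial s\,\partial t}\ln|Q(s,t)|=\left(\frac{q'}{q}\right)'(t-s)-\beta(\gamma'(s)).
\]
The left-hand side is symmetric in $s$ and $t$ by \eqref{eq:involution}, and $(q'/q)'$ is even. Hence $\beta$ has a constant value $\beta_\gamma$ along $\gamma$. Integrating \eqref{eq:log_derivative} and using that $Q(s,t)/q(t-s)\to1$ as $s\to t$, we get
\[
Q(s,t)=g(t-s),\qquad\text{where}\quad g(t)=q(t)e^{-\beta_\gamma t^2/2}.
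\]
This holds near the diagonal, and therefore everywhere.

We now use the argument of \cite{Nikolayevsky}. Let $J_1,\dots,J_{2n-2}$ be a basis of the normal Jacobi fields along $\gamma$. For each $s$, the function $Q(s,\cdot)$ is a linear combination of the finitely many determinants $\det(J_{i_1},\dots,J_{i_{n-1}})$. Thus the translates of $g$ span a finite-dimensional space. This space is invariant under differentiation, so $g$ satisfies a linear differential equation with constant coefficients. It follows that $|g(t)|\leq Ce^{C|t|}$ on $\mathbb C$ for some $C$. On the other hand, the product defining $q$ shows that
\[
|g(i\tau)|\geq\tau^{n-1}e^{\beta_\gamma\tau^2/2}\qquad\text{for }\tau>0.
\]
Therefore $\beta_\gamma=0$ and $g=q$. The formula for the Ricci curvature follows from \eqref{eq:w_at_0} and \eqref{eq:beta}.
\end{proof}

To finish the proof, consider the universal cover $\widetilde M$ of $M$. If $\sigma=0$, then $\widetilde M$ is Ricci flat, has no conjugate points, and satisfies $\theta\equiv1$. Its balls have Euclidean volume, so $\widetilde M=\mathbb R^n$ by the equality case of Bishop's inequality. If $\sigma>0$, then $\widetilde M$ is compact by Myers' theorem, and it is a rank one symmetric space by Theorem \ref{thm:Szabo}.

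The lift $\widetilde\Phi$ of $\Phi$ is an entire screw map. Any two points of $\widetilde M$ are joined by a minimizing geodesic, so by Lemma \ref{le:entire}, $\widetilde\Phi$ satisfies \eqref{eq:screw} for all pairs of points. Suppose that two points $x\neq y$ of $\widetilde M$ lie over the same point of $M$, and let $r=d(x,y)$. Then $F(r)=0$, so $\widetilde\Phi$ is constant on the set of points at distance $r$ from $x$. As $\widetilde\Phi$ is an immersion, this set is discrete. In the spaces at hand, this happens only if $\widetilde M$ is a sphere and $y$ is the antipode of $x$. Hence either $M=\widetilde M$, or $M$ is a real projective space. This proves (i)$\Rightarrow$(iii), and the last assertion of Theorem \ref{thm:main} follows from Lemma \ref{le:completion}. \qed

\begin{rem}
Both requirements on $F$ are needed. By J.~Faraut and K.~Harzallah \cite{Faraut_Harzallah}, the real hyperbolic space has screw maps into a Hilbert space with screw functions $\ln\cosh t$ and $t$. The first function is even and real analytic but not entire. The second is entire but not even.
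\end{rem}

\section{Helical immersions and geodesic normal sections}

Once the intrinsic geometry is known, the immersion is determined by representation theory. In the compact case, this step is due to K.~Tsukada \cite{Tsukada} for immersions into spheres. We include a short proof. Two maps into Euclidean spaces are called congruent if they differ by an isometry between the affine hulls of their images.

\begin{theorem}\label{thm:helical}
An isometric immersion $\Phi\colon M\to\mathbb R^N$ is helical if and only if its image is an open subset of an $n$-dimensional affine subspace, or $\Phi$ is congruent to
\[
(a_1\Phi_1,\dots,a_k\Phi_k)\circ j,\qquad a_1^2+\dots+a_k^2=1,
\]
where $j$ is a local isometry of $M$ into a compact rank one symmetric space, and $\Phi_1,\Phi_2,\dots$ are the standard immersions of that space.
\end{theorem}

\begin{proof}
The listed immersions are helical, see \eqref{eq:standard}. For the converse, by \eqref{eq:helix} and Theorem \ref{thm:main}, we may assume that $M$ is $\mathbb R^n$ or a compact rank one symmetric space, and that $\Phi$ is an entire screw map. By Lemma \ref{le:entire}, equation \eqref{eq:screw} then holds for all $x,y\in M$.

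Suppose that $M=\mathbb R^n$. The constants and the components of $\Phi$ span a finite-dimensional space of functions. The same space is spanned by the constants and the functions
\[
x\mapsto F(d(x,y))-F(d(x,y'))=-2\langle\Phi(x),\Phi(y)-\Phi(y')\rangle+\|\Phi(y)\|^2-\|\Phi(y')\|^2,
\]
so it is invariant under all isometries. Being translation invariant, it consists of exponential polynomials. Their exponents form a finite $\mathrm{SO}(n)$-invariant subset of $\mathbb C^n$, which must be $\{0\}$ because $n\geq2$. Thus $\Phi$ is a polynomial map. Its derivative is bounded, so it is affine.

Suppose that $M$ is compact, and translate $\Phi$ so that its mean is zero. Integrating \eqref{eq:screw} with respect to $y$ shows that $\|\Phi(x)\|$ is constant. Hence the kernel $K(x,y)=\langle\Phi(x),\Phi(y)\rangle$ is invariant under isometries. The corresponding integral operator is positive semidefinite, has finite rank, and annihilates the constants. The eigenspaces $\mathcal E_l$ are irreducible and pairwise inequivalent representations of the isometry group. By Schur's lemma, the operator acts on each of them as a non-negative scalar, and only finitely many of these scalars are non-zero. Thus
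\[
K(x,y)=\sum_{l=1}^ka_l^2\langle\Phi_l(x),\Phi_l(y)\rangle
\]
for suitable real numbers $a_l$. Two maps with the same kernel of inner products are congruent. Finally, $\sum a_l^2=1$ because $\Phi$ is isometric.
\end{proof}

A submanifold of a Euclidean space has geodesic normal sections if and only if it is helical \cite{Chen_Verheyen,Verheyen}. This gives the following classification.

\begin{corollary}
A connected submanifold of $\mathbb R^N$ of dimension at least $2$ has geodesic normal sections if and only if it is an open part of an affine subspace, or is congruent to an open part of the image of a compact rank one symmetric space under a map \eqref{eq:standard}.
\end{corollary}

\section{Some characterizations of Euclidean spaces}

A real symmetric kernel $K$ on a set $V$ is \emph{positive definite} if the matrix $(K(x_i,x_j))$ is positive semidefinite for every finite family of points of $V$. Equivalently, $K(x,y)=\langle\Phi(x),\Phi(y)\rangle$ for some map $\Phi$ of $V$ into a real Hilbert space \cite[Section 4.1]{SC}.

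\begin{theorem}\label{thm:kernel}
Let $k$ be a non-constant even entire function, real on the real axis. Suppose that the kernel $k(d(x,y))$ is positive definite on a non-empty connected open subset $V$ of a Riemannian manifold $M$.
\begin{itemize}
\item[\emph{(i)}] The set $V$ is flat or locally isometric to a compact rank one symmetric space.
\item[\emph{(ii)}] If $k$ is not periodic on $\mathbb R$, then $V$ is flat.
\item[\emph{(iii)}] If $k$ is not periodic on $\mathbb R$ and $V=M$ is complete, then $M$ is a Euclidean space.
\end{itemize}
\end{theorem}

\begin{proof}
The intrinsic distance of $V$ agrees locally with $d$. Thus a map $\Phi$ representing the kernel is an entire screw map of $V$ with $F=2k(0)-2k$, and (i) follows from Theorem \ref{thm:main}. If a compact rank one symmetric space has a screw map with screw function $F$, then Lemma \ref{le:entire}, applied to a closed geodesic, shows that $F$ is periodic. Together with Theorem \ref{thm:main}, this gives (ii) and (iii).
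\end{proof}

The Gaussian kernels of a Euclidean space are positive definite. Taking $k(t)=e^{-\lambda t^2}$, we obtain the answer to the second problem of the introduction.

\begin{corollary}
For a complete Riemannian manifold $M$, the conditions below are equivalent:
\begin{itemize}
\item[\emph{(i)}] $M$ is a Euclidean space;
\item[\emph{(ii)}] the kernel $e^{-\lambda d^2}$ is positive definite for every $\lambda>0$;
\item[\emph{(iii)}] the kernel $e^{-\lambda d^2}$ is positive definite for some $\lambda>0$.
\end{itemize}
Moreover, if the curvature tensor of an arbitrary Riemannian manifold is non-zero at $p$, then for every $\lambda>0$, every neighborhood of $p$ contains finitely many points $x_i$ for which the matrix $\big(e^{-\lambda d(x_i,x_j)^2}\big)$ has a negative eigenvalue.
\end{corollary}

\end{document}
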